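# The Optimal Rate of Purification in Perturbed Anonymous Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants, how close to equilibrium one can get with pure strategies in a perturbed anonymous game. With $n$ players, $k$ actions and trembles of probability $\delta\le 1/2$, the worst-case regret of the best pure profile is of order $\min\{1,\sqrt{k\log k/(\delta n)}\}$. It follows that the optimal error of a Nash equilibrium in perturbed pure strategies is of order $\min\{1,(k\log k/n)^{1/3}\}$. In particular, the error tends to zero if and only if $k=o(n/\log n)$. The best previous bound was $O(kn^{-1/3})$. A profile that attains the optimal rate can be found in time polynomial in the size of the game, with an exponent that does not depend on $k$.

## 1 Introduction

An anonymous game with a continuum of players has a pure Nash equilibrium, by a theorem of Schmeidler [16]. Finite anonymous games inherit an approximate version of this property if their payoffs are sufficiently continuous (see Kalai [12]). Without continuity it can fail for any number of players, since payoffs may depend on the parity of a count.

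Trembles supply the missing continuity. Suppose that each player chooses a pure action but, with probability $\delta$, plays a uniformly random action instead. Peretz, Schreiber and Schulte-Geers [15] proposed approximate equilibria of this form as the finite counterpart of Schmeidler's theorem, and asked how fast they emerge as the population grows. We determine the rate simultaneously in the number of players, the number of actions and the size of the trembles (Theorems 1 and 2).

Earlier bounds use the Lipschitz constant $\lambda$, the largest effect that one player can have on the payoff of another. Daskalakis and Papadimitriou [8] showed that an anonymous game with $k$ actions has a pure $O(k^2\lambda)$-equilibrium, and Azrieli and Shmaya [2] improved this to $2k\lambda$. Goldberg and Turchetta [9] combined trembles with this approach for two actions. Cheng, Diakonikolas and Stewart [6] obtained the error $\tilde O(k^{11/3}n^{-1/3})$ for general $k$. Finally, [15] found the worst-case Lipschitz constant of the perturbed game, which is of order $\sqrt{k/(\delta n)}$, and deduced the error $O(kn^{-1/3})$. This bound is informative when $n$ is much larger than $k^3$. We know of no earlier lower bound on the rate.

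The true threshold is $n\asymp k\log k$. At that point each action is chosen by only logarithmically many players on average.

The Lipschitz constant alone cannot give this result. Take the mass matching pennies game of [2] and give each player two actions of her own. This produces anonymous games in which every pure profile has regret $\Omega(\sqrt k\,\lambda)$. For perturbed games we show that the factor multiplying the worst-case Lipschitz constant is only $\sqrt{\log k}$, and that this factor is necessary.

Like the proof in [8], our proof of the upper bound starts from a fixed point and ends with Hall's theorem. Three ingredients come in between.

First, we round a mixed profile to a random vector of counts. Every count moves by less than one, and the law of the rounding depends continuously on the profile. It can therefore be used inside the fixed-point argument.

Second, we prove a concentration inequality for this rounding. It implies that the $k$ perturbed payoffs of any one player typically move by only $O(\sqrt{\log k})$ times the worst-case Lipschitz constant.

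Third, we deal with the players whose payoffs move by more. There may be arbitrarily many of them, so a union bound is not available. We show that whenever such players have to leave one action for another, many more players are willing to make the same move. The counts can then be maintained by changing who moves.

The result also has an algorithmic consequence (Theorem 3). For fixed $k$, more elaborate mixed strategies achieve the error $n^{-1+\alpha}$ in polynomial time for every $\alpha>0$ [6], and recent conditional lower bounds rule out a fully polynomial approximation scheme [5, 13]. Our guarantee is for growing $k$. It gives a vanishing error in polynomial time throughout the range $k=o(n/\log n)$.

## 2 Definitions and results

Throughout, $n,k\ge2$ and logarithms are natural unless a base is shown. The letters $c,C$ denote positive absolute constants, and $f\asymp f'$ means $cf'\le f\le Cf'$.

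### 2.1 Anonymous games

A game is a function $g\colon[k]^n\to[0,1]^n$, extended to mixed profiles by expectation. The *count vector* of a pure profile $a$ is $N(a)=\sum_i e_{a_i}\in\mathbb Z_+^k$. We write $X_m$ for the set of count vectors of $m$ players. The game is *anonymous* if each $g_i(a)$ depends only on $a_i$ and $N(a_{-i})$. Different players may have different payoff functions.

The *regret* of a profile $s$ is
$$\operatorname{reg}_g(s)=\max_{i,j}\,\bigl(g_i(j,s_{-i})-g_i(s)\bigr).$$
Thus $s$ is an $\epsilon$-Nash equilibrium when $\operatorname{reg}_g(s)\le\epsilon$.

### 2.2 Perturbation

For $\delta\in[0,1]$, a player who uses the *perturbed pure strategy* $a_i^\delta$ *trembles* with probability $\delta$, independently of the others. If she trembles she plays a uniformly random action, and otherwise she plays $a_i$. The perturbed game is $g^\delta(a)=g(a^\delta)$.

Put $G_i(j)=g_i(j,a_{-i}^\delta)$. The regret of player $i$ at $a$ in $g^\delta$ is $(1-\delta)(\max_jG_i(j)-G_i(a_i))$. Her regret at $a^\delta$ in $g$ exceeds this by $\delta(\max_jG_i(j)-\frac1k\sum_jG_i(j))$. Hence
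$$\operatorname{reg}_{g^\delta}(a)\le\operatorname{reg}_g(a^\delta)\le\operatorname{reg}_{g^\delta}(a)+\delta.\tag{2.1}$$

### 2.3 Our results

We study the two quantities
$$\rho(n,k,\delta)=\sup_g\ \min_{a\in[k]^n}\operatorname{reg}_{g^\delta}(a),\qquad \epsilon(n,k)=\sup_g\ \inf_{\delta\in[0,1]}\ \min_{a\in[k]^n}\operatorname{reg}_g(a^\delta),$$
where $g$ ranges over the $n$-player $k$-action anonymous games. In the second quantity, $\delta$ may be chosen after seeing the game.

**Theorem 1.** *For all $n,k\ge2$ and $0<\delta\le\frac12$,*
$$\rho(n,k,\delta)\asymp\min\left\{1,\sqrt{\frac{k\log k}{\delta n}}\right\}.$$

**Theorem 2.** *For all $n\ge3$ and $k\ge2$,*
$$\epsilon(n,k)\asymp\min\left\{1,\left(\frac{k\log k}{n}\right)^{1/3}\right\}.$$
*The upper bound is attained in every game by $\delta^*=\frac12\min\{1,(k\log k/n)^{1/3}\}$. In particular, $\epsilon(n,k(n))\to0$ if and only if $k(n)=o(n/\log n)$.*

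For the last result, a game is given by its table of rational payoffs, indexed by a player, an action and an element of $X_{n-1}$.

**Theorem 3.** *An $O((k\log k/n)^{1/3})$-Nash equilibrium in perturbed pure strategies can be computed in time polynomial in the length of the input. The polynomial does not depend on $k$.*

## 3 Preliminaries

The first two subsections develop the tools for rounding. Neither involves payoffs or trembles.

### 3.1 A continuous rounding

We write $\operatorname{Ent}(f)=E[f\log f]-E[f]\log E[f]$. Let $\xi=(\xi_1,\dots,\xi_k)$ have independent coordinates, and let $\xi^{(j)}$ be $\xi$ with its $j$-th coordinate resampled. For bounded $f$, the symmetrised modified logarithmic Sobolev inequality [4, Theorem 6.15] gives
$$\operatorname{Ent}(e^{f})\le\sum_jE\left[e^{f(\xi)}\bigl(f(\xi)-f(\xi^{(j)})\bigr)_+^2\right].\tag{3.1}$$

Call two count vectors *adjacent* if their difference is $e_j-e_l$ for some $j\ne l$.

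**Lemma 4.** *One can associate with every mixed profile $q=(q_{ij})$ a probability measure $\mu=\mu_q$ on $X_n$, continuously in $q$, so that the following hold with $y=\sum_iq_i$.*

*(a) Every $x$ in the support of $\mu$ satisfies $x_j\in\{\lfloor y_j\rfloor,\lceil y_j\rceil\}$ for all $j$. Moreover, $x=N(a)$ for some $a$ with $q_{i,a_i}>0$ for all $i$.*

*(b) There are rates $Q(x,x')\ge0$, defined on the support and vanishing unless $x,x'$ are adjacent, such that $\mu(x)Q(x,x')=\mu(x')Q(x',x)$,*
$$\sum_{x':\,x'_j\ne x_j}Q(x,x')\le2\quad\text{for all }x,j,\tag{3.2}$$
*and, for every function $f$,*
$$\operatorname{Ent}_\mu(e^f)\le\sum_{x,x'}\mu(x)Q(x,x')\,e^{f(x)}\bigl(f(x)-f(x')\bigr)_+^2.\tag{3.3}$$

*Proof.* For $x\in X_n$ define
$$W(x)=\prod_j\bigl(1-|x_j-y_j|\bigr)_+\cdot\max_{a:\,N(a)=x}\ \prod_iq_{i,a_i}.$$
The vectors with $W(x)>0$ are exactly those described in (a). There is at least one, by the integrality theorem for network flows: $q$ is a fractional assignment of players to actions whose loads lie between $\lfloor y_j\rfloor$ and $\lceil y_j\rceil$.

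Let $\xi_1,\dots,\xi_k$ be independent with the logistic distribution function $F(t)=1/(1+e^{-t})$. Let $\hat x(\xi)$ maximise $W(x)e^{\langle\xi,x\rangle}$, and let $\mu$ be its law. For almost every $\xi$ the maximiser is unique, and therefore locally constant in $q$. Dominated convergence gives the continuity of $\mu_q$.

We need the usual exchange property of assignments (see [14]). If $W(x),W(x')>0$ and $x_j>x'_j$, then for some $l$ with $x_l<x'_l$,
$$W(x)W(x')\le W(x-e_j+e_l)\,W(x'+e_j-e_l).\tag{3.4}$$
To see this, take maximising profiles $a,a'$ and draw an arc $a_i\to a_i'$ for each player. The out-degree minus the in-degree of a vertex $h$ is $x_h-x'_h$. A maximal trail starting at $j$ therefore ends at some $l$ with $x_l<x'_l$. Exchange $a_i$ and $a'_i$ for the players on this trail. This preserves the product of all the $q$-weights. It also exchanges the $j$-th and the $l$-th coordinates of $x$ and $x'$, so it preserves the product of the remaining factors. This proves (3.4).

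Fix $j$ and a generic $\xi_{-j}$. If all vectors with $W>0$ have the same $j$-th coordinate, then $\hat x$ does not depend on $\xi_j$. Otherwise there is a unique best vector $x^+$ with the higher $j$-th coordinate, and a unique best vector $x^-$ with the lower one. The maximiser changes from $x^-$ to $x^+$ when $\xi_j$ crosses a threshold $t=t(\xi_{-j})$. By (3.4) and uniqueness, $x^-=x^+-e_j+e_l$ for some $l$.

For $x\ne x'$ let
$$\pi_j(x,x')=P\bigl(\hat x(\xi)=x,\ \hat x(\xi^{(j)})=x'\bigr).$$
This is symmetric in $x,x'$. It vanishes unless they are adjacent and differ in coordinate $j$.

Suppose $x'=x-e_j+e_l$, with both points in the support. Let $H$ be the set of $\xi$ at which both are maximisers. It lies in a hyperplane $\xi_j-\xi_l=\text{const}$. Given $\xi_{-j}$, the probability of passing from $x^+$ to $x^-$ is $F(t)(1-F(t))=F'(t)$. Hence
$$\pi_j(x,x')=\int_H\prod_{h=1}^kF'(\xi_h)\,d\xi_{-j}.$$
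The same formula holds for $\pi_l(x,x')$, with $d\xi_{-l}$ in place of $d\xi_{-j}$. The two parametrisations of $H$ differ by a translation of one variable. Thus $\pi_j(x,x')=\pi_l(x,x')$.

Set $Q(x,x')=\sum_h\pi_h(x,x')/\mu(x)$. Reversibility is clear, and (3.3) is (3.1) applied to $f\circ\hat x$. The sum in (3.2) equals $2\sum_{x'}\pi_j(x,x')/\mu(x)$, which is at most $2$. ∎

### 3.2 A concentration inequality

Let $\Delta(x,z)=\{j:x_j\ne z_j\}$. For a probability measure $\nu$ on count vectors, define the *overlap*
$$\omega(x,\nu)=E\,2^{|\Delta(x,z)\cap\Delta(x,z')|},\qquad z,z'\sim\nu\text{ independent}.$$
The square of Talagrand's convex distance [17] from $x$ to a set $D$ is the minimum of $E|\Delta(x,z)\cap\Delta(x,z')|$ over measures $\nu$ on $D$. We need the exponential moment because it remains small when $\nu$ is conditioned on an event of probability about $1/k$.

The proof below adapts the entropy-method proof of Talagrand's inequality [4, Chapter 7]. The use of rates with a bound like (3.2) follows Adamczak and Polaczyk [1], who build on Hermon and Salez [10].

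**Lemma 5.** *Let $\mu=\mu_q$, and let $D$ be a non-empty subset of its support. Put $\ell(x)=\log\min_\nu\omega(x,\nu)$, where $\nu$ ranges over the probability measures on $D$. Then*
$$E_\mu\,e^{\ell/3000}\le\mu(D)^{-2}.$$

*Proof.* Clearly $\ell\ge0$, and $\ell=0$ on $D$. Also $|\ell(x)-\ell(x')|\le\log4$ for adjacent $x,x'$. The main step is the inequality
$$\sum_{x'}Q(x,x')\bigl(\ell(x)-\ell(x')\bigr)_+^2\le250\,\ell(x).\tag{3.5}$$

Fix $x$, a minimiser $\nu$, and $Z=e^{\ell(x)}$. First-order optimality gives
$$E_{z\sim\nu}\,2^{|\Delta(x,z)\cap\Delta(x,z')|}\ge Z\quad\text{for all }z'\in D,\tag{3.6}$$
with equality when $\nu(z')>0$. Let $\Delta,\Delta'$ be independent copies of $\Delta(x,z)$ with $z\sim\nu$, and put $\alpha_j=P(j\in\Delta)$. The equality case of (3.6) and Jensen's inequality give, respectively,
$$E\bigl[\mathbf 1_{j\in\Delta}\,2^{|\Delta\cap\Delta'|}\bigr]=\alpha_jZ,\qquad\sum_j\alpha_j^2=E|\Delta\cap\Delta'|\le\frac{\ell(x)}{\log2}.\tag{3.7}$$

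Let $x'$ differ from $x$ on $J=\{j,l\}$, and let $\nu'$ be a minimiser at $x'$. For $A\subseteq[k]$, let $v(A)$ be the indicator vector of the family of subsets of $A$. Then $\langle v(A),v(B)\rangle=2^{|A\cap B|}$. Average (3.6) over $z'\sim\nu'$, and use $\Delta(x,z')\subseteq\Delta(x',z')\cup J$. This gives
$$Z\le\Bigl\langle E\bigl[2^{|\Delta\cap J|}v(\Delta\setminus J)\bigr],\ E_{z'\sim\nu'}\,v(\Delta(x',z'))\Bigr\rangle.$$
The second vector has squared norm $e^{\ell(x')}$. The first has squared norm
$$E\bigl[2^{|\Delta\cap\Delta'|}\,2^{|(\Delta\cup\Delta')\cap J|}\bigr]\le Z\bigl(1+6(\alpha_j+\alpha_l)\bigr).$$
Here we used (3.7) and the bound $2^{|(\Delta\cup\Delta')\cap J|}\le1+3\sum_{h\in J}(\mathbf 1_{h\in\Delta}+\mathbf 1_{h\in\Delta'})$.

By Cauchy–Schwarz, $\ell(x)-\ell(x')\le6(\alpha_j+\alpha_l)$. By (3.2), the left side of (3.5) is therefore at most $144\sum_j\alpha_j^2$. Now (3.5) follows from (3.7).

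Let $M(t)=\log E_\mu e^{t\ell}$, and apply (3.3) to $f=t\ell$ with $|t|\le1$. For $t>0$ we use (3.5) directly. For $t<0$ we first interchange $x$ and $x'$ by reversibility, and then use $e^{t\ell(x')}\le4e^{t\ell(x)}$ and (3.5). In both cases
$$tM'(t)-M(t)\le1000\,t^2M'(t),$$
that is, $(M(t)/t)'\le1000M'(t)$. Integrating over $[-t,t]$ gives
$$(1-1000t)M(t)+(1+1000t)M(-t)\le0.$$
At $t=1/3000$ this says $M(t)\le-2M(-t)$. Finally, $M(-t)\ge\log\mu(D)$ because $\ell$ vanishes on $D$. ∎

### 3.3 The Lipschitz constant

For $x\in X_{n-1}$, let $\mathcal L_x$ be the law of $N(a^\delta)$, where $N(a)=x$. Put
$$\sigma=\sqrt{\delta n/k}.$$
By [15, equation (4.1)], the worst-case Lipschitz constant of $g^\delta$ is the largest total variation distance between $\mathcal L_x$ and $\mathcal L_{x'}$ for adjacent $x,x'$. By [15, Theorem 3], as $\sigma\to\infty$ this constant is asymptotic to $(1-\delta)/(\sqrt\pi\sigma)$ for $k\ge3$, and to $(1-\delta)/\sqrt{\pi n\delta(1-\delta/2)}$ for $k=2$. We use only the following consequence. Once $\sigma$ exceeds an absolute constant,
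$$d_{TV}(\mathcal L_x,\mathcal L_{x'})\le1/\sigma\quad\text{for adjacent }x,x'\in X_{n-1}.\tag{3.8}$$

## 4 Proofs

### 4.1 Proof of Theorem 1: the upper bound

Fix an anonymous game $g$. Regret never exceeds $1$, so we may assume that
$$\sigma^2\ge C_0\log k,$$
where $C_0$ is a large absolute constant. In particular, $\sigma$ is large and $n\ge2\sigma^2k$. We must find a pure profile with regret $O(\sqrt{\log k}/\sigma)$ in $g^\delta$.

The first lemma says that trembles hide a random change of counts when the change has small overlap. Treating the tremblers as a blanket of uniform noise is familiar from the shuffle model of privacy [3]. The second-moment calculation is Ingster's method [11].

**Lemma 6.** *Let $x^0\in\mathbb Z_+^k$. Suppose that $x$ and the support of $\nu$ lie in $X_{n-1}\cap(x^0+\{0,1\}^k)$, and that $\omega(x,\nu)\le e^L$. Then*
$$d_{TV}\bigl(\mathcal L_x,\ E_{z\sim\nu}\mathcal L_z\bigr)\le C\sqrt{1+L}/\sigma.$$

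*Proof.* Write $|\cdot|$ for the sum of the coordinates. Regard a count vector $z=x^0+\chi$ as consisting of $|x^0|\ge n/2$ *base* players, together with one *extra* player on each action $j$ with $\chi_j=1$. Let $Y$ count the base players who do not tremble, and let $B$ count the extra players who do not tremble. Given $(Y,B)$, the law $\mathcal L_z$ is obtained by placing the other $n-1-|Y|-|B|$ players independently and uniformly.

Let $\Pi$ be an independent vector of $k$ independent Poisson variables, each of mean $s=\sigma^2/4$. Consider the following random operation on a vector $O\in\mathbb Z_+^k$. Draw $Y$, form $O+Y$, and add uniformly placed players until the total is $n-1$. If the total is already too large, return a fixed element of $X_{n-1}$. This operation does not depend on $z$.

Apply it to $O=B+\Pi$. Given $|\Pi|$, the vector $\Pi$ is itself a uniform placement of $|\Pi|$ players. So the output has the correct conditional law whenever $|\Pi|\le|x^0|-|Y|$. The left side has mean and variance $\delta n/4$. The right side has mean at least $\delta n/2$ and variance at most $\delta n$. By Chebyshev's inequality, the condition fails with probability at most $20/(\delta n)\le1/\sigma$.

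Next, replace the tremble probability of the extra players by $\delta'=\max\{\delta,1/(k\sigma)\}$. This changes the law of $B$ by at most $1/\sigma$ in total variation. Let $P_z$ be the resulting law of $B+\Pi$. We have shown that one fixed random operation takes every $P_z$ to within $2/\sigma$ of $\mathcal L_z$. It remains to compare $P_x$ with $E_\nu P_z$.

The measure $P_z$ is a product. Its $j$-th factor is $\gamma_{\chi_j}$, where $\gamma_0$ is Poisson with mean $s$ and
$$\Lambda(t):=\frac{\gamma_1(t)}{\gamma_0(t)}=\delta'+(1-\delta')\frac ts.$$
We have $\chi^2(\gamma_1\|\gamma_0)=E_{\gamma_0}(\Lambda-1)^2\le1/s$. In the other direction, $\Lambda(t)\ge\frac12$ for $t\ge s/2$, while $\delta'\le\Lambda(t)\le1$ for $t<s/2$. The Poisson lower tail bound gives
$$\chi^2(\gamma_0\|\gamma_1)=E_{\gamma_0}\frac{(\Lambda-1)^2}{\Lambda}\le\frac2s+k\sigma e^{-s/8}\le\frac3s,$$
provided that $C_0$ is large.

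Under $P_x$, the density $dP_z/dP_x$ is a product of independent factors of mean one, indexed by $\Delta(x,z)$. The densities for $z$ and $z'$ have the same factor at each index in $\Delta(x,z)\cap\Delta(x,z')$. Hence
$$1+\chi^2(E_\nu P_z\|P_x)\le E\,(1+3/s)^{|\Delta(x,z)\cap\Delta(x,z')|}\le\omega(x,\nu)^{\beta}\le e^{\beta L},$$
where $\beta=3/(s\log2)\le1$ and we used Jensen's inequality. Since $d_{TV}\le\min\{1,\frac12\sqrt{\chi^2}\}$, we get $d_{TV}(P_x,E_\nu P_z)\le\sqrt{\beta L}\le C\sqrt L/\sigma$. ∎

For $x\in X_n$, let $u_{ij}(x)$ be the expected payoff of player $i$ from action $j$ when the counts of her opponents have law $\mathcal L_{x-e_h}$. Here $h$ is the first action with $x_h>0$. By (3.8), any other choice of $h$ with $x_h>0$ changes this payoff by at most $1/\sigma$. Define
$$r_{ij}(x)=\max_lu_{il}(x)-u_{ij}(x),\qquad\zeta=k^{-100},\qquad\tau=C_1\frac{\sqrt{\log k}}\sigma,$$
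where $C_1$ is a sufficiently large absolute constant.

**Lemma 7.** *Let $\mu=\mu_q$ for some $q$, and let $A,D\subseteq X_n$ satisfy $\mu(A),\mu(D)\ge\zeta$. There is $x\in A$ such that, for every player $i$, some $z\in D$ satisfies*
$$|r_{ij}(x)-r_{ij}(z)|\le\tau\quad\text{for all }j.$$

*Proof.* We may assume that $A$ and $D$ lie in the support of $\mu$. Put $L=3000\cdot301\log k$. Lemma 5 and Markov's inequality give $\mu(\ell>L)\le k^{-101}<\mu(A)$. So there are $x\in A$ and a measure $\nu$ on $D$ with $\omega(x,\nu)\le e^L$.

The support of $\mu$ lies in $\lfloor y\rfloor+\{0,1\}^k$. Since $n>k$, some $h$ has $\lfloor y_h\rfloor\ge1$. Subtract $e_h$ from all the count vectors and apply Lemma 6 and (3.8). For every measure $\nu'$ on the support of $\mu$, we obtain
$$|u_{ij}(x)-E_{\nu'}u_{ij}|\le C\sqrt{1+\log\omega(x,\nu')}\,/\sigma.\tag{4.1}$$

Fix $i$, and consider the $2k$ events $\{z:\pm(u_{ij}(z)-u_{ij}(x))>\tau/2\}$. Suppose that one of them has $\nu$-measure at least $1/(3k)$. Conditioning $\nu$ on it gives a measure $\nu'$ with $\omega(x,\nu')\le9k^2e^L$. This contradicts (4.1) when $C_1$ is large. Hence some $z\in D$ lies in none of these events, and this $z$ has the required property. ∎

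**The fixed point.** We use two sets of variables. The first is a mixed profile $p$. The second consists of numbers $\theta_{hj}\in[0,1/k]$ for $h\ne j$. We complete $\theta$ to a stochastic matrix by choosing its diagonal. Put
$$q_i=p_i\theta,\qquad\mu=\mu_q,\qquad m_h=\sum_ip_{ih},\qquad\varphi_{hj}=m_h\theta_{hj}\quad(h\ne j).$$
Thus the total $y=\sum_iq_i$ is obtained from $\sum_ip_i$ by moving mass $\varphi_{hj}$ from each $h$ to each $j$. These flows make room for the players who dislike their $p$-actions at the rounded counts.

For $h\ne j$ and a set $I$ of players, write $w_h(I)=\sum_{i\in I}p_{ih}$. Define
$$I_{hj}(x)=\{i:\ r_{ih}(x)>2\tau,\ r_{ij}(x)=0\},$$
$$J_{hj}(x)=\{i:\ r_{ih}(x)>\tau,\ r_{ij}(x)\le\tau\}.$$
Players in the first set must leave $h$ and like $j$ best. Players in the second set are willing to play $j$. Finally, put
$$\eta=k^{-5},\qquad\kappa_{hj}=\eta(1+\varphi_{hj}),\qquad\Psi_{hj}=E_\mu\min\left\{1,\left(\frac{w_h(I_{hj}(x))}{\kappa_{hj}}-1\right)_+\right\}.$$

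Map $(p,\theta)$ to the set of pairs $(p',\theta')$ in which

- each $p'_i$ maximises $\sum_jp'_{ij}\,\mu(r_{ij}\le\tau)$ over mixed strategies;
- each $\theta'_{hj}$ maximises $\theta'_{hj}(\Psi_{hj}-\eta)$ over $[0,1/k]$.

These objectives are linear, and by Lemma 4 their coefficients are continuous in $(p,\theta)$. Kakutani's theorem gives a fixed point, which we keep for the rest of the proof.

**Claim 8.** *At the fixed point:*

*(a) if $p_{ih}>0$, then $\mu(r_{ih}>\tau)<\zeta$;*

*(b) if $\theta_{hj}>0$, then $\mu\bigl(w_h(I_{hj})>\kappa_{hj}\bigr)\ge\eta$;*

*(c) for all $h\ne j$, $\mu\bigl(w_h(I_{hj})\ge2\kappa_{hj}\bigr)\le\eta$.*

*Proof.* For each $i$, some $j$ satisfies $\mu(r_{ij}=0)\ge1/k$. Lemma 7, applied to $A=\{r_{ij}=0\}$ and $D=\{r_{ij}>\tau\}$, shows that $\mu(r_{ij}>\tau)<\zeta$. Every action in the support of $p_i$ does at least as well, which proves (a).

If $\theta_{hj}>0$ then $\Psi_{hj}\ge\eta$, which gives (b).

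By (a), $E_\mu w_h(I_{hj})\le\zeta m_h$. If $\theta_{hj}=1/k$, then $\kappa_{hj}>k^{-6}m_h$. Markov's inequality then bounds the probability in (b) by $k^{-94}$, a contradiction. So $\theta_{hj}<1/k$. This forces $\Psi_{hj}\le\eta$, which gives (c). ∎

The next claim is the reason why no factor of $\log n$ appears. Its proof is a random sampling argument in the spirit of Clarkson and Shor [7].

**Claim 9.** *If $\theta_{hj}>0$, then $\mu\bigl(w_h(J_{hj})\le k^{20}\kappa_{hj}\bigr)<\eta$.*

*Proof.* Drop the subscripts $h,j$, and put $K=k^{20}$. Let $A=\{x:w(I(x))>\kappa\}$ and $D=\{z:w(J(z))\le K\kappa\}$. By Claim 8(b), $\mu(A)\ge\eta$. Suppose that $\mu(D)\ge\eta$ as well.

Choose a random set $U$ of players, including each $i$ independently with probability $1-\exp(-p_{ih}/(K\kappa))$. Define
$$A_U=\{x:I(x)\cap U\ne\emptyset\},\qquad D_U=\{z:J(z)\cap U=\emptyset\}.$$

For every $U$ we have $\mu(A_U)\mu(D_U)<\zeta$. Indeed, otherwise both sets have measure at least $\zeta$. Take the point $x\in A_U$ supplied by Lemma 7, a player $i\in I(x)\cap U$, and the corresponding $z\in D_U$. Then $r_{ih}(z)>\tau$ and $r_{ij}(z)\le\tau$. So $i\in J(z)\cap U$, which is impossible.

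Now fix $x\in A$. By Claim 8(a),
$$E_{z\sim\mu}\,w(I(x)\cap J(z))\le\zeta\,w(I(x)).$$
Thus $w(I(x)\setminus J(z))\ge\kappa/2$ outside a set of $z$ of measure at most $2\zeta\le\eta/2$. For each of the remaining $z\in D$,
$$P_U(x\in A_U,\ z\in D_U)\ge e^{-1}\bigl(1-e^{-1/(2K)}\bigr)\ge\frac1{8K}.$$
Averaging over $x$ and $z$ gives
$$E_U\bigl[\mu(A_U)\mu(D_U)\bigr]\ge\frac{\eta^2}{16K}>\zeta,$$
a contradiction. ∎

**Choosing the counts.** For $h\ne j$, let
$$\mathcal C_{hj}=\{i:\ p_{ih}\ge1/(2k),\ p_{ij}>0\},$$
and fix a subset $\mathcal M_{hj}\subseteq\mathcal C_{hj}$ of size $\min\{|\mathcal C_{hj}|,4k^2\}$. Since $2k^2\eta+4k^4\zeta<1$, Claims 8 and 9 give a point $x$ in the support of $\mu$ such that, for all $h\ne j$:

1. $w_h(I_{hj}(x))\le2k^{-5}(1+\varphi_{hj})$;
2. $w_h(J_{hj}(x))\ge k^{15}(1+\varphi_{hj})$ whenever $\theta_{hj}>0$;
3. $r_{ij}(x)\le\tau$ for every $i\in\mathcal M_{hj}$.

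Let $B_i=\{j:r_{ij}(x)\le2\tau\}$. For $S\subseteq[k]$, put $b(S)=|\{i:B_i\subseteq S\}|$. For a vector $v$ we write $v(S)=\sum_{j\in S}v_j$.

**Claim 10.** *For every $S\subseteq[k]$, $x(S)\ge b(S)$.*

*Proof.* By Lemma 4(a), $x(S)\ge y(S)-k$. It is therefore enough, although not necessary, to show that $y(S)-b(S)\ge k$.

Let $\varphi_{\rm in}$ and $\varphi_{\rm out}$ be the total flows into and out of $S$. Put
$$F_+=\sum_{i:\,B_i\not\subseteq S}p_i(S),\qquad F_-=\sum_{i:\,B_i\subseteq S}p_i(S^c).$$
Then
$$y(S)-b(S)=F_+-F_-+\varphi_{\rm in}-\varphi_{\rm out}.$$
If $B_i\subseteq S$ and $h\notin S$, then $i\in I_{hj}(x)$ for some $j\in S$. There are at most $k^2/4$ such pairs $(h,j)$, so property 1 gives
$$F_-\le\frac1{16}+2k^{-5}\varphi_{\rm in}.\tag{4.2}$$
Consequently,
$$y(S)-b(S)\ge F_+-\varphi_{\rm out}+\frac{15}{16}\varphi_{\rm in}-\frac1{16}.\tag{4.3}$$

Suppose first that $\theta_{hj}>0$ for some $h\in S$ and $j\notin S$. Among these pairs, choose one with the largest $\varphi_{hj}$. Every $i\in J_{hj}(x)$ has $j\in B_i\setminus S$. By property 2, $F_+\ge k^{15}(1+\varphi_{hj})$. On the other hand, $\varphi_{\rm out}\le k^2\varphi_{hj}$. The right side of (4.3) is at least $k$.

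From now on, suppose that $\theta_{hj}=0$ for all $h\in S$ and $j\notin S$. Then $\varphi_{\rm out}=0$. If $\varphi_{\rm in}\ge2k$, we are again done by (4.3). So assume that $\varphi_{\rm in}<2k$. By (4.2), $F_-<1/2$. There are two cases.

*Every player with $B_i\subseteq S$ has $p_i(S)=1$.* These players also have $q_i(S)=1$. By Lemma 4(a), $x$ is the count vector of a profile in which all of them play in $S$. Hence $x(S)\ge b(S)$.

*Some player has $B_i\subseteq S$ and $p_{ij}>0$ for some $j\notin S$.* Since $p_i(S)\ge1-F_->1/2$, she belongs to $\mathcal C_{hj}$ for some $h\in S$. Since $j\notin B_i$, property 3 shows that she does not belong to $\mathcal M_{hj}$. Therefore $|\mathcal M_{hj}|=4k^2$. By property 3, each member of $\mathcal M_{hj}$ contributes at least $1/(2k)$ to $F_+$. So $F_+\ge2k$, and (4.3) finishes the proof. ∎

Create $x_j$ places for each action $j$, and allow player $i$ to take the places of the actions in $B_i$. Claim 10 is Hall's condition for this bipartite graph. We obtain a profile $a$ with $N(a)=x$ and $a_i\in B_i$ for every $i$.

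The opponents of player $i$ have count vector $x-e_{a_i}$. Hence $|g_i(j,a_{-i}^\delta)-u_{ij}(x)|\le1/\sigma$ for all $j$. It follows that
$$\operatorname{reg}_{g^\delta}(a)\le2\tau+\frac2\sigma\le C\sqrt{\frac{k\log k}{\delta n}}.$$
This proves the upper bound. ∎

### 4.2 Proof of Theorem 1: the lower bound

We prove a statement that is uniform in the tremble probability, since this is needed for Theorem 2. The lower bound of Theorem 1 is the case $\delta=\delta_0$.

**Lemma 11.** *For all $n,k\ge2$ and $0<\delta_0\le\frac12$, there is an anonymous game $g$ such that*
$$\operatorname{reg}_{g^\delta}(a)\ge c\min\left\{1,\sqrt{\frac{k\log k}{\delta_0n}}\right\}\quad\text{for all }a\text{ and all }0\le\delta\le\delta_0.$$
*If $n\ge3$, the game also satisfies $\operatorname{reg}_g(a^\delta)\ge\delta/4$ for all $a$ and all $\delta\in[0,1]$.*

*Proof.* Put $\sigma_0=\sqrt{\delta_0n/k}$. We give two constructions, which share the following conventions.

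Each player has one or two *permitted* actions, and all her other actions pay $0$. A single permitted action pays $1$. Two permitted actions are labelled $+1$ and $-1$. They pay $\frac34+\frac S4$ and $\frac34-\frac S4$ respectively, where the *signal* $S\in[-1,1]$ is a function of the opponents' counts.

Let $\delta\le\delta_0$. A player who chooses a non-permitted action has regret at least $1/4$ in $g^\delta$, so we need only consider permitted profiles. A player whose label is opposite to the sign of $E[S]$ has regret at least $|E[S]|/4$.

When $n\ge3$, both constructions contain a player for whom at most half of the actions are permitted. Under $a^\delta$ she plays a non-permitted action with probability at least $\delta/2$, so her regret in $g$ is at least $\delta/4$. This gives the last assertion of the lemma.

Let $\psi(t)=\max\{-1,\min\{1,t\}\}$. Suppose that $Z$ is symmetric with variance at most $v^2$, and that $Y$ is independent of $Z$ with $|Y|\le M$. For $L=M+10v$,
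$$\left|E\,\psi\!\left(\frac{Y+Z}L\right)-\frac{E[Y]}L\right|\le\frac M{100L}.\tag{4.4}$$
Indeed, the function $t\mapsto E\psi((t+Z)/L)$ is odd. By Chebyshev's inequality, its slope on $[-M,M]$ lies between $0.99/L$ and $1/L$.

*First construction: $k<1024$ or $\sigma_0<1$.* Players 1 and 2 play matching pennies. Their permitted actions are $1$ and $2$, labelled $+1$ and $-1$. If $k\ge3$, every other player is permitted only action $3$. If $k=2$, the others are split evenly between the two actions, and a possible odd player is assigned action $1$.

For each of the first two players, let $T$ be the number of her opponents on action $1$ minus the number on action $2$. Subtract a further $1/2$ if there is an odd player. With $L=3+20\sigma_0$, give player 1 the signal $\psi(T/L)$ and player 2 the signal $-\psi(T/L)$.

Write $T=Y+Z$, where $Y$ consists of the contributions of the rival, the odd player and the shift. Then $Z$ is symmetric with variance at most $4\sigma_0^2$, and $|Y|\le3$. Moreover, $E[Y]$ has the sign of the rival's label, and $|E[Y]|\ge1/2$. By (4.4), one of the two players plays against an expected signal of absolute value at least $0.4/L$. Her regret is at least $1/(10L)$, which suffices in this range.

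*Second construction: $k\ge1024$ and $\sigma_0\ge1$.* Here $n\ge2k$. Let
$$d=\lfloor\log_2(\sqrt k/16)\rfloor\asymp\log k.$$
The game is a relative of the mass matching pennies game of [2]. A small group chooses a sign vector, exponentially many groups try to detect it, and the small group tries to evade them.

Among the $k$ actions, single out an action $0$, two actions $(m,\pm1)$ for each $m\in[d]$, and one action for each $w\in\{\pm1\}^d$. There are $d$ *leaders*. Leader $m$ is permitted the actions $(m,\pm1)$, with the corresponding labels. For each $w$ there are
$$s=\lfloor(n-d)/2^d\rfloor\ge n/2^{d+1}\ge8\sqrt n$$
*observers of type $w$*. They are permitted $w$, labelled $+1$, and $0$, labelled $-1$. All remaining players are permitted only $0$.

Write $N$ for the counts of a player's opponents, and put $L=2d+20\sigma_0\sqrt d$. The signal of an observer of type $w$ is
$$\psi\!\left(\frac1L\Bigl(\sum_{m=1}^dw_m\bigl(N_{(m,+1)}-N_{(m,-1)}\bigr)-\frac d4\Bigr)\right).$$
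The signal of leader $m$ is $-\operatorname{sgn}(R_m)$, where
$$R_m=\sum_ww_mN_w.$$

Fix a permitted profile, and let $v\in\{\pm1\}^d$ be the leaders' labels. In an observer's sum, the non-leaders contribute only through trembles. Their contribution is symmetric and has variance at most $2d\sigma_0^2$. The leaders and the shift contribute a variable $Y$ with
$$|Y|\le2d,\qquad E[Y]=(1-\delta)\langle w,v\rangle-d/4.$$
By (4.4), the expected signal is at least $d/(5L)$ if $w=v$, and at most $-d/(5L)$ if $\langle w,v\rangle\le0$.

Suppose that the regret of the profile is less than $d/(20L)$. Then all observers of type $v$ choose $v$, and all observers with $\langle w,v\rangle\le0$ choose $0$. Let $n_w$ be the number of players whose chosen action is $w$. A uniformly random action contributes zero to the mean of $R_m$. Hence
$$\sum_{m=1}^dv_mE[R_m]=(1-\delta)\sum_w\langle w,v\rangle\,n_w\ge\frac{ds}2.$$
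So some leader has $v_mE[R_m]\ge s/2\ge4\sqrt n$. Also $\operatorname{Var}(R_m)\le4\delta n\le2n$. By Chebyshev's inequality, $P(v_mR_m\le0)\le1/8$. This leader plays against an expected signal of absolute value at least $3/4$. Her regret is at least $3/16>d/(20L)$, a contradiction.

Every profile therefore has regret at least
$$\frac d{20L}\ge\frac1{440}\min\left\{1,\frac{\sqrt d}{\sigma_0}\right\},$$
as required. ∎

### 4.3 Proof of Theorem 2

If $k\log k\le n$, then $k\log k/(\delta^*n)=8(\delta^*)^2$. By Theorem 1 and (2.1), every anonymous game has a profile with $\operatorname{reg}_g(a^{\delta^*})\le C\delta^*$. If $k\log k>n$, this bound is trivial because $\delta^*=1/2$.

For the lower bound, take the game of Lemma 11 with $\delta_0=\delta^*$. If $\delta\ge\delta^*$, every profile $a^\delta$ has regret at least $\delta^*/4$. If $\delta\le\delta^*$, we use $k\log k/(\delta^*n)\ge8(\delta^*)^2$. Lemma 11 and (2.1) then show that every profile $a^\delta$ has regret at least $c\delta^*$.

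Finally, $k\log k=o(n)$ is equivalent to $k\log n=o(n)$. Both hold when $k\le\sqrt n$, both fail when $k\ge n$, and in between $\log k\asymp\log n$. ∎

### 4.4 Proof of Theorem 3

We use the standard method of enumerating counts and matching players to them [8, 6]. Choose a power of two $\delta\le1/2$ with $\delta\asymp\delta^*$.

The input contains $nk|X_{n-1}|$ payoffs, and $|X_n|\le k|X_{n-1}|$. For each $x\in X_{n-1}$, the law $\mathcal L_x$ can be computed exactly by adding the players one at a time. Each step uses a table with at most $|X_{n-1}|$ entries, and all the numbers have polynomial length. Thus the payoff table of $g^\delta$ can be computed in polynomial time.

For each $x\in X_n$ and each $j$ with $x_j>0$, we now know the regret of every player who chooses $j$ in a profile with count vector $x$. Minimising the largest regret among these profiles is a bottleneck assignment problem. Solving it for every $x$ gives a minimiser $a$ of $\operatorname{reg}_{g^\delta}$ in polynomial time. By Theorem 1 and (2.1), $a^\delta$ has regret $O((k\log k/n)^{1/3})$ in $g$. ∎

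## References

[1] R. Adamczak and B. Polaczyk. Concentration inequalities for some negatively dependent binary random variables. *ALEA* 20, 2023.

[2] Y. Azrieli and E. Shmaya. Lipschitz games. *Mathematics of Operations Research* 38, 2013.

[3] B. Balle, J. Bell, A. Gascón and K. Nissim. The privacy blanket of the shuffle model. *CRYPTO*, 2019.

[4] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities: A Nonasymptotic Theory of Independence*. Oxford University Press, 2013.

[5] Y. Cheng. Settling the complexity of computing approximate Nash equilibria in anonymous games. arXiv:2612.41106.

[6] Y. Cheng, I. Diakonikolas and A. Stewart. Playing anonymous games using simple strategies. *SODA*, 2017.

[7] K. Clarkson and P. Shor. Applications of random sampling in computational geometry, II. *Discrete & Computational Geometry* 4, 1989.

[8] C. Daskalakis and C. Papadimitriou. Computing equilibria in anonymous games. *FOCS*, 2007.

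[9] P. Goldberg and S. Turchetta. Query complexity of approximate equilibria in anonymous games. *Journal of Computer and System Sciences* 90, 2017.

[10] J. Hermon and J. Salez. Modified log-Sobolev inequalities for strong-Rayleigh measures. arXiv:1902.02775.

[11] Yu. Ingster and I. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*. Springer, 2003.

[12] E. Kalai. Large robust games. *Econometrica* 72, 2004.

[13] Z. Liu. On the limits of anonymity in equilibrium computation. arXiv:2610.16848.

[14] K. Murota. *Discrete Convex Analysis*. SIAM, 2003.

[15] R. Peretz, A. Schreiber and E. Schulte-Geers. The Lipschitz constant of perturbed anonymous games. *International Journal of Game Theory* 51, 2022. Numbering follows the April 2020 version, arXiv:2004.14741.

[16] D. Schmeidler. Equilibrium points of nonatomic games. *Journal of Statistical Physics* 7, 1973.

[17] M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. *Publications Mathématiques de l'IHÉS* 81, 1995.
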